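\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dG}{\overrightarrow{G}}
\newcommand{\dC}{\overrightarrow{C_n}}
\newcommand{\XG}{X_{\dG}({\bf x},t)}
\newcommand{\XC}{X_{\dC}({\bf x},t)}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Chromatic quasisymmetric functions and Newton's identity]
{Chromatic quasisymmetric functions of directed graphs and Newton's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellzey found the power sum expansion of the chromatic quasisymmetric function
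of every digraph for which this function is symmetric. We prove her formula by
a short induction that starts from the definition of the function. The
inductive step is the observation that acyclic orientations with one sink and
independent sets satisfy the same Newton identity as power sums and elementary
symmetric functions. The proof uses no $P$-partitions, quasisymmetric bases,
character formulas or Hopf algebras. The same induction gives the extension to
all digraphs due to Alexandersson and Sulzgruber. We also shorten the proof of
Ellzey's $e$-expansion for the directed cycle.
\end{abstract}

\maketitle

\section{Introduction}

A coloring of the vertices of a graph $G$ by positive integers is
\emph{proper} if every color class is an independent set. Stanley's chromatic
symmetric function $X_G({\bf x})$ counts proper colorings by the sizes of their
color classes. One of its basic properties is that $\omega X_G({\bf x})$ is
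$p$-positive, meaning that its coefficients in the power sum basis are
nonnegative \cite{CSF}. Here $\omega$ is the involution that exchanges $e_m$
and $h_m$.

Shareshian and Wachs \cite{SW} refined $X_G({\bf x})$ for labeled graphs by
keeping track of ascents. For natural unit interval graphs they conjectured a
power sum expansion of the refinement, which Athanasiadis \cite{Ath} proved.
Following a suggestion of Stanley, Ellzey \cite{E1,E2} carried the definition
over to digraphs.

\begin{definition}
Let $\dG=([n],E)$ be a digraph without loops, in which pairs of opposite edges
are allowed, and let $G$ be its underlying simple graph. For a proper coloring
$\kappa$ of $G$, write $\asc(\kappa)$ for the number of $(u,v)\in E$ with
$\kappa(u)<\kappa(v)$. The \emph{chromatic quasisymmetric function} of $\dG$ is
\[
\XG=\sum_{\kappa\text{ proper}}t^{\asc(\kappa)}
x_{\kappa(1)}\cdots x_{\kappa(n)}.
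\]
\end{definition}

Our subject is the main theorem of \cite{E1}, restated as
Theorem~\ref{main} below. It gives a positive power sum expansion of
$\omega\XG$ whenever $\XG$ is symmetric. The original proof, written out in
\cite{E2}, has three stages: an expansion in fundamental quasisymmetric
functions obtained from $P$-partitions, the Adin--Roichman character formula
\cite{AR}, and a sign-reversing involution. Alexandersson and Sulzgruber
\cite{AS} removed the symmetry hypothesis. They replace the second stage by an
expansion of the fundamental basis in quasisymmetric power sums. Liu and
Weselcouch \cite{LW} extended the underlying result on posets to all labeled
posets, using the Hopf algebra of quasisymmetric functions and a linear
functional that detects a unique minimal element.

In Section~\ref{sec:p} we replace all three stages by one recurrence. We
compute the scalar products $\langle\omega\XG,p_\alpha e_\beta\rangle$, which
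count proper colorings when $\alpha$ is empty and are the desired coefficients
when $\beta$ is empty. Newton's identity leads from the first case to the
second, and the only cancellation needed is that a nonempty set has as many
even subsets as odd ones. That section contains the whole proof. In
Section~\ref{sec:psi} we observe that the argument also covers digraphs whose
function is not symmetric. Section~\ref{sec:e}, which is independent of the
others, treats the directed cycle.

\begin{remark}
The ingredients have a history. Lemma~\ref{split} is a version, for a single
acyclic orientation, of Viennot's relation between pyramids and trivial heaps
\cite{V}. Bernardi and Nadeau \cite{BN} used that relation to study the case
$t=1$. Treating independent sets as elementary symmetric functions goes back to
Stanley \cite{St98}. Noncommutative versions of this idea, modeled on the work
of Fomin and Greene \cite{FG}, were developed by Hwang \cite{H} and by Blasiak,
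Eriksson, Pylyavskyy and Siegl \cite{BEPS}. Hwang obtains in this way the power
sum expansion for natural unit interval graphs. His argument and that of
\cite{LW} are the closest to ours. Our contribution is the reduction of the
theorem to Newton's identity, checked one orientation at a time. This requires
no auxiliary algebra and no commutation relations, so it applies to every
digraph.
\end{remark}

\section{Expansion in the Power Sum Basis}\label{sec:p}

Ellzey describes the coefficients by permutations, and we begin with her
definitions. Let $\sigma=\sigma_1\cdots\sigma_n\in\mathfrak S_n$. Write
$\inv_{\dG}(\sigma)$ for the number of $(u,v)\in E$ such that $v$ precedes $u$
in $\sigma$. The \emph{rank} of a letter $v$ is the greatest length of a subword
of $\sigma$ that ends in $v$ and whose consecutive letters are adjacent in $G$.
A position $i<n$ is a \emph{$G$-descent} if
\[
(\rank\sigma_i,\ \sigma_i)>(\rank\sigma_{i+1},\ \sigma_{i+1})
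\]
in lexicographic order.

Given $\lambda\vdash n$, cut $\sigma$ into consecutive segments of lengths
$\lambda_1,\lambda_2,\dots$. A letter is \emph{$G$-isolated} if it is not first
in its segment and is adjacent to no earlier letter of that segment. The set
$N_{G,\lambda}$ consists of those $\sigma$ that have no $G$-isolated letter and
whose $G$-descents all occur at the ends of segments.

\begin{example}
Let $\dG$ be the path $1\to2\to3$. Then $N_{G,(2,1)}=\{123,213,231,321\}$, and
$\inv_{\dG}$ takes the values $0,1,1,2$ on these words. The letters of $231$
have ranks $1,2,2$, so this word has a $G$-descent at position $2$. The other
three have none, and $N_{G,(3)}=\{123,213,321\}$.
\end{example}

\begin{thm}[Ellzey {\cite[Section 3]{E1}}]\label{main}
If $\XG$ is symmetric in ${\bf x}$, then
\[
\omega\XG=\sum_{\lambda\vdash n}z_\lambda^{-1}p_\lambda
\sum_{\sigma\in N_{G,\lambda}}t^{\inv_{\dG}(\sigma)}.
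\]
In particular, $\omega\XG$ is $p$-positive.
\end{thm}

We use three textbook facts \cite[Sections I.2 and I.4]{Mac}. Let $f$ be a
homogeneous symmetric function of degree $n$ over $\mathbb Q[t]$, and let
$\beta=(\beta_1,\dots,\beta_l)$ be a sequence of nonnegative integers with sum
$n$. With the usual scalar product and $e_0=h_0=1$, we have
\begin{gather}
f=\sum_{\lambda\vdash n}z_\lambda^{-1}\langle f,p_\lambda\rangle\,p_\lambda,
\label{orth}\\
\langle\omega f,e_\beta\rangle=\langle f,h_\beta\rangle
=[x_1^{\beta_l}\cdots x_l^{\beta_1}]\,f,\label{coef}\\
m\,e_m=\sum_{i=1}^m(-1)^{i-1}p_i\,e_{m-i}\qquad(m\ge1).\label{newton}
\end{gather}
The last of these is Newton's identity.

Its counterpart for orientations is as follows. Fix an acyclic orientation
$\bar a$ of $G$. Call a set of vertices \emph{rooted} if the restriction of
$\bar a$ to it has exactly one sink. A \emph{split} of a set $S$ of vertices is
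a decomposition $S=A\sqcup B$ in which $A$ is rooted, $B$ is independent
(possibly empty), and every edge between $A$ and $B$ points to $A$.

\begin{lemma}\label{split}
The sum of $(-1)^{|A|-1}$ over the splits of $S$ is $|S|$ if $S$ is
independent, and is $0$ otherwise.
\end{lemma}

\begin{proof}
If $S$ is independent, its splits are given by the singletons $A$. Suppose it
is not, and restrict $\bar a$ to $S$. Let $H\ne\emptyset$ be the set of
vertices with an incoming edge. The two conditions involving $B$ say exactly
that $H\subseteq A$. For $v\in S$, let $R_v$ be the set of vertices that have a
directed path to $v$, including $v$ itself. The splits in which $v$ is the sink
of $A$ are then given by
\[
H\cup\{v\}\subseteq A\subseteq R_v.
\]
Indeed, $v\in A$ is the only sink of $A$ if and only if every vertex of $A$ has
a directed path to $v$ inside $A$, and no directed path can leave a set that
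contains $H$.

The two bounds on $A$ are different. If $v\notin H$, then $R_v=\{v\}$ does not
contain $H$. If $v\in H$, then walking backwards from $v$ leads to a source,
which lies in $R_v$ but not in $H=H\cup\{v\}$. So for each $v$ the sets $A$
form either an empty family or a Boolean interval with more than one element,
and their signs sum to zero.
\end{proof}

Let $\alpha=(\alpha_1,\dots,\alpha_k)$ have positive entries and
$\beta=(\beta_1,\dots,\beta_l)$ nonnegative entries, with
$|\alpha|+|\beta|=n$. Either sequence may be empty. An
\emph{$(\alpha;\beta)$-configuration} is an acyclic orientation $\bar a$ of $G$
together with an ordered decomposition
\[
[n]=A_1\sqcup\dots\sqcup A_k\sqcup B_1\sqcup\dots\sqcup B_l
\]
in which $A_i$ is rooted of size $\alpha_i$, $B_j$ is independent of size
$\beta_j$, and every edge between two blocks points to the earlier block. Let
$c(\alpha;\beta)$ be the sum of $t^{\asc(\bar a)}$ over these configurations,
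where $\asc(\bar a)$ counts the $(u,v)\in E$ such that $u\to v$ in $\bar a$.

\begin{prop}\label{mixed}
If $\XG$ is symmetric, then
$\langle\omega\XG,\,p_\alpha e_\beta\rangle=c(\alpha;\beta)$.
\end{prop}

\begin{proof}
First let $\alpha$ be empty. Giving $B_j$ the color $l+1-j$ identifies the
configurations with the proper colorings $\kappa$ whose monomial is
$x_1^{\beta_l}\cdots x_l^{\beta_1}$. The orientation is forced, since each edge
must point to its larger color. It is acyclic, and
$\asc(\bar a)=\asc(\kappa)$. So this case is \eqref{coef}.

Next, whenever $m\ge1$ and $|\alpha|+m+|\beta|=n$, we have
\begin{equation}\label{rec}
m\,c(\alpha;\,m,\beta)=\sum_{i=1}^m(-1)^{i-1}c(\alpha,i;\ m-i,\beta),
\end{equation}
where commas denote concatenation. To see this, take a configuration counted on
the right, and merge its last rooted block and its first independent block into
a block $S$ of size $m$. Once $\bar a$, $S$ and the other blocks are fixed, the
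ways to undo the merge are the splits of $S$, and all of them have weight
$t^{\asc(\bar a)}$. By Lemma~\ref{split} they contribute $m\,t^{\asc(\bar a)}$
if $S$ is independent and $0$ otherwise. This proves \eqref{rec}.

Multiplying \eqref{newton} by $p_\alpha$ on the left and $e_\beta$ on the right
shows that the scalar products satisfy \eqref{rec} too. The term $i=m$ of
\eqref{rec} is $\pm c(\alpha,m;\beta)$, and in every other term the sequence
before the semicolon has sum less than $|\alpha|+m$. The proposition follows by
induction on this sum.
\end{proof}

All that is left is to write configurations as permutations.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{orth} and Proposition~\ref{mixed}, the coefficient of
$z_\lambda^{-1}p_\lambda$ in $\omega\XG$ is $c(\lambda;\emptyset)$.

Given $\sigma\in\mathfrak S_n$, let $\bar a$ be the acyclic orientation in which
each edge points to its earlier letter, and take the segments of $\sigma$ as
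blocks. Then $\asc(\bar a)=\inv_{\dG}(\sigma)$. The sinks of a segment are its
first letter and its $G$-isolated letters. The rank of $v$ is the number of
vertices on a longest directed path starting at $v$, so it depends only on
$\bar a$. Hence $\sigma\in N_{G,\lambda}$ if and only if each block is rooted
and is listed in increasing order of $(\rank v,v)$.

Conversely, take a $(\lambda;\emptyset)$-configuration, list each block in this
order, and concatenate the lists. Every edge points to its earlier letter:
between blocks by definition, and within a block because rank decreases along
edges. So the resulting word induces the given orientation, and it is the unique
element of $N_{G,\lambda}$ that yields the configuration. Therefore
$c(\lambda;\emptyset)=\sum_{\sigma\in N_{G,\lambda}}t^{\inv_{\dG}(\sigma)}$.
\end{proof}

\section{Expansion in the Quasisymmetric Power Sum Basis}\label{sec:psi}

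Alexandersson and Sulzgruber \cite{AS} showed that positivity holds for all
digraphs if the $p_\lambda$ are replaced by the quasisymmetric power sums
$\Psi_\alpha$ of \cite{BDHMN}. Our induction never exchanges two factors, so it
proves this as well. We need only recall the definitions.

Let $\mathbf e_m$, $\mathbf h_m$ and $\mathbf p_m$ be the noncommutative
elementary functions, complete functions and power sums of the first kind
\cite[Section 3]{NSym}. The $\mathbf e_m$ and $\mathbf p_m$ satisfy
\eqref{newton}, with the factors in the order written there. Quasisymmetric
functions are paired with noncommutative symmetric functions by
$\langle f,\mathbf h_\beta\rangle=[x_1^{\beta_1}\cdots x_l^{\beta_l}]\,f$. The
basis $\Psi_\alpha$, indexed by compositions, is defined by
$\langle\Psi_\alpha,\mathbf p_\gamma\rangle=z_\alpha\delta_{\alpha\gamma}$,
where $z_\alpha=z_\lambda$ if $\alpha$ is a rearrangement of $\lambda$. We
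extend $\omega$ to quasisymmetric functions as the adjoint of the
anti-automorphism that exchanges $\mathbf e_m$ and
$\mathbf h_m$.\footnote{The extension used in \cite{E1,SW} differs from this
one by reversal of compositions. The two agree on symmetric functions.}
For a composition $\alpha$, define $N_{G,\alpha}$ just as for a partition.

\begin{thm}[cf.\ \cite{AS}]
For every digraph $\dG$ on $[n]$,
\[
\omega\XG=\sum_{\alpha\vDash n}z_\alpha^{-1}\Psi_\alpha
\sum_{\sigma\in N_{G,\alpha}}t^{\inv_{\dG}(\sigma)}.
\]
\end{thm}

\begin{proof}
For $f$ quasisymmetric and homogeneous of degree $n$, the definitions give
\[
f=\sum_{\alpha\vDash n}z_\alpha^{-1}\langle f,\mathbf p_\alpha\rangle\Psi_\alpha,
\qquad
\langle\omega f,\mathbf e_\beta\rangle=[x_1^{\beta_l}\cdots x_l^{\beta_1}]\,f.
\]
With these in place of \eqref{orth} and \eqref{coef}, the proofs of
Proposition~\ref{mixed} and Theorem~\ref{main} apply unchanged.
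\end{proof}

\section{Expansion in the Elementary Basis for the Directed Cycle}\label{sec:e}

For $n\ge2$, let $\dC$ be the digraph $1\to2\to\dots\to n\to1$. Ellzey obtained
the $e$-expansion of $\XC$ by adapting Stanley's transfer matrix argument for
$t=1$ \cite{CSF}, with the help of a theorem of Mantaci and Rakotondrajao on
permutation statistics. Alexandersson and Panova \cite{AP} gave a different
proof. We keep the transfer matrix, but evaluate its determinant by the
classical device of adding a matrix of rank one. Write
$[k]_t=1+t+\dots+t^{k-1}$.

\begin{thm}[Ellzey {\cite[Section 5]{E1}}]
We have
\[
\sum_{n\ge2}\XC\,z^n=
\frac{t\sum_{k\ge2}k[k-1]_t\,e_kz^k}{1-t\sum_{k\ge2}[k-1]_t\,e_kz^k}.
\]
\end{thm}

\begin{proof}
It suffices to work with finitely many variables $x_1,\dots,x_r$. Let $M$ be
the $r\times r$ matrix whose $(i,j)$ entry is $tx_j$, $0$ or $x_j$ according as
$i<j$, $i=j$ or $i>j$. Then $\tr M=0$ and $\tr M^n=\XC$ for $n\ge2$. So the
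left side is $-zD'(z)/D(z)$, where $D(z)=\det(I-zM)$.

For each $j$, add $szx_j$ to every entry in column $j$ of $I-zM$, and call the
new determinant $g(s)$. The added matrix has rank one, so $g$ has degree at most
one in $s$. For $s=1$ and for $s=t$ the new matrix is triangular, with
determinant $\prod_j(1+szx_j)=\sum_k s^ke_kz^k$. Hence
\[
D(z)=g(0)=\frac{t\,g(1)-g(t)}{t-1}=1-t\sum_{k\ge2}[k-1]_t\,e_kz^k,
\]
and the formula follows.
\end{proof}

\end{document}
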